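\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf An Exact Tachyon Effective Potential\\[0.1in]
in Cubic Open String Field Theory}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The tachyon effective potential of cubic open string field theory is computed without level truncation. We construct a linear gauge in which all other fields can be integrated out in closed form, and we show that this gauge remains valid for every real value of the tachyon. The potential has no real branch points and is unbounded below. It has exactly two critical points, whose energies differ by the D25-brane tension. The singularities found in Feynman-Siegel gauge can therefore be removed by a change of gauge alone. We also show that, in a general linear gauge, a branch point and a breakdown of the gauge can each occur without the other.
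\end{abstract}

\section{Introduction}

Sen conjectured that the open bosonic string tachyon condenses to a vacuum in which the D25-brane has disappeared \cite{Sen}. In Witten's cubic string field theory \cite{Witten} this vacuum was first seen in level truncation \cite{KS,SZ,MT}, and it was later constructed analytically by Schnabl \cite{Schnabl}. Much less is known about the potential away from its critical points.

We set the coupling and the space-time volume to one and omit the symbol for the star product. The energy of a constant string field is
\begin{equation}
V(\Phi)=\tfrac12\ip{\Phi}{Q\Phi}+\tfrac13\ip{\Phi}{\Phi^2},
\end{equation}
and the brane tension is $1/2\pi^2$. The gauge transformations are $\delta\Phi=Q_\Phi\Lambda$, where $Q_\Phi=Q+[\Phi,\cdot\,]$ and brackets are graded. The tachyon $\phi$ is the coefficient of $T=c_1|0\rangle$ in the Fock space expansion of $\Phi$. Its effective potential is obtained by fixing a gauge and solving for all the other fields at fixed $\phi$.

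In Feynman-Siegel gauge, $b_0\Phi=0$, the level-truncated potential ends at two branch points \cite{MT}. The same happens in Schnabl gauge. The locations found in \cite{AFS} are
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Gauge & Level & Branch points\\
\hline
Feynman-Siegel & (8, 24) & $-0.129$, $0.755$\\
Schnabl & (10, 30) & $-0.412$, $1.926$\\
\hline
\end{tabular}
\end{center}
Ellwood and Taylor \cite{ET} computed the Faddeev-Popov determinant of Feynman-Siegel gauge through level eight. By extrapolation they found that it vanishes within a few percent of each branch point, and they concluded that the branch points are gauge artifacts. They expected the potential to be unbounded below, as in background independent string field theory \cite{GS,KMM}, but found no gauge in which to check this.

Asano and Kato \cite{AK} later found a Landau-type gauge in which the truncated potential is smooth over a much wider range, although a branch structure appears at level (6, 18). Potentials have also been computed on finite-dimensional spaces of wedge states \cite{Arroyo,Zeze}. Those calculations use a different tachyon variable and do not impose the equations of the omitted fields. To our knowledge, the effective potential for $\phi$ has not been found in the untruncated theory in any gauge.

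In this paper we construct a linear gauge with the following properties.
\begin{enumerate}
\item[a)] For every real $\phi$, the equations for all other fields are solved by an explicit combination $\Phi=xT+y\Psi$, where $\Psi$ is Schnabl's solution. The effective potential is the algebraic function (\ref{eq:V}).
\item[b)] The Faddeev-Popov determinant at $xT+y\Psi$ is exactly linear in $x$ and $y$. It is positive along the whole trajectory.
\item[c)] The potential is analytic on the real line and tends to $\pm\infty$ as $\phi\to\pm\infty$. Its only critical points are the perturbative vacuum and a minimum of energy $-1/2\pi^2$.
\end{enumerate}
We use the published properties of $\Psi$ listed in Section 2. As is usual for analytic solutions, we apply associativity, cyclicity and the Leibniz rule to products of $\Psi$ and Fock states.

\section{Linear Gauges in Cubic SFT}

As in \cite{ET}, we work with zero-momentum scalars of even level. By twist symmetry this sector is closed under $Q$ and brackets. Let $\F^n$ be the space of {\em finite} combinations of such Fock states with ghost number $n$, and let $\F$ be the sum of these spaces. Since $L_0\neq0$ at even level, $Q$ has no cohomology. Writing $\chi=QT$, we have $\phi=-\ip{\chi}{\Phi}$.

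A linear gauge is specified by conditions $\ip{N_a}{\Phi}=0$, $a=1,2,\ldots$, with $N_a$ of ghost number two, together with gauge parameters $\Lambda_b$ forming a basis of $\F^0$ modulo $Q$-exact states. (See \cite{KSZ,AK2} for other general treatments.) In Feynman-Siegel gauge both sets are annihilated by $b_0$. The gauge is valid at $\Phi$ when the Faddeev-Popov matrix
\begin{equation}
M_{ab}(\Phi)=\ip{N_a}{Q_\Phi\Lambda_b}
\end{equation}
is invertible. This is the criterion of \cite{ET}.

The effective potential is found by solving the gauge conditions together with
\begin{equation}
Q\Phi+\Phi^2=-J\chi+\sum_a\nu_aN_a .
\label{eq:eff}
\end{equation}
Here $J$ and $\nu_a$ are Lagrange multipliers, and $J=dV_{\rm eff}/d\phi$. The left side is annihilated by $Q_\Phi$, so $J=0$ implies $\sum_a\nu_aM_{ab}=0$. A critical point of $V_{\rm eff}$ therefore either solves the full equation of motion or lies where the gauge breaks down.

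A simple example shows why validity matters. Let $\kappa=\ip{T}{T^2}=(3\sqrt3/4)^3$. Suppose that $T$ satisfies the gauge conditions and that one of them is $N=T^2+\kappa\chi$. For $\Phi=\phi T$ we have
\begin{equation}
Q\Phi+\Phi^2=(\phi-\kappa\phi^2)\chi+\phi^2N ,
\label{eq:example}
\end{equation}
so the level zero potential is exact in such a gauge. Its minimum is not a solution, however, and the gauge must fail there.

To avoid this failure we include the true vacuum in the gauge slice. In the $KBc$ conventions of \cite{ES}, with $\Omega=e^{-K}$, Schnabl's solution is
\begin{equation}
\Psi=\lim_{N\to\infty}\Big(\psi_N-\sum_{n=0}^N\psi_n'\Big),\qquad
\psi_n=\sqrt\Omega\,cB\,\Omega^n c\sqrt\Omega ,
\label{eq:Schnabl}
\end{equation}
where $\psi_n'=\partial_n\psi_n$, $\psi_0=\frac2\pi T$ and $Q\psi_0'=0$. It is twist even and satisfies \cite{Schnabl,Okawa,FK}
\begin{equation}
Q\Psi+\Psi^2=0,\qquad \ip{\Psi}{\Psi^2}=-\ip{\Psi}{Q\Psi}=\epsilon\equiv3/\pi^2 .
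\end{equation}
Its tachyon coefficient is $p=\ip{T}{\Psi^2}=0.553465\ldots$ \cite{Schnabl}. We need one more coupling, $\gamma=\ip{T^2}{\Psi}$, which is computed in Section 4.1. Define
\begin{equation}
\begin{gathered}
m=p^2-\epsilon=0.00236\ldots,\qquad r_1=\kappa p-\gamma,\qquad r_2=2p(\gamma-1),\\
s_1=\epsilon\kappa-p\gamma,\qquad s_2=2(\epsilon\gamma-p^2).
\end{gathered}
\end{equation}
Our first two gauge conditions are given by
\begin{equation}
N_1=T^2-\frac{s_1\chi+r_1\Psi^2}{m},\qquad
N_2=T\Psi+\Psi T-\frac{s_2\chi+r_2\Psi^2}{m}.
\label{eq:N}
\end{equation}
The coefficients are chosen so that $\ip{N_i}{T}=\ip{N_i}{\Psi}=0$. Both conditions thus hold on the plane $U$ of fields $\Phi=xT+y\Psi$. On this plane
\begin{equation}
Q\Phi+\Phi^2=x^2N_1+xyN_2+xD\,\chi+\Big(y^2-y+\frac{r_1x^2+r_2xy}{m}\Big)\Psi^2,
\label{eq:F}
\end{equation}
where
\begin{equation}
D=1+\frac{s_1x+s_2y}{m}.
\label{eq:D}
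\end{equation}

\section{Region of validity of the gauge}

We now complete (\ref{eq:N}) to a gauge whose slice contains $U$, and for which, at every point of $U$,
\begin{equation}
M=\begin{pmatrix}M_0&*\\0&{\bf 1}\end{pmatrix},\qquad
M_0=\begin{pmatrix}1+s_1x/m&s_1y/m\\ s_2x/m&1+s_2y/m\end{pmatrix}.
\label{eq:M}
\end{equation}
All but two rows are independent of the background, much as in an axial gauge. The construction requires some independence properties of star products, which we establish first.

\subsection{Independence of star products}

Let $Z$ be a finite sum of products of Fock states, each product containing at most one further factor $\Psi$ or $Q\Psi$. Inserting (\ref{eq:Schnabl}) expresses the pairing of $Z$ with a test state through correlators on cylinders of integer circumference $L$, and their $L$ derivatives. Each Fock state, including the test state, contributes $1$ to $L$, and $\psi_n$ contributes $n+1$. We write $Z=\sum_LZ_L$ accordingly. For $Q\Psi$ we use
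\begin{equation}
Q\psi_n=\sqrt\Omega\,\big(cKcB\Omega^nc+cB\Omega^ncKc+\partial_n(c\,\Omega^nc)\big)\sqrt\Omega ,
\label{eq:Qpsi}
\end{equation}
in which $cKc$ is the local ghost insertion $c\partial c$.

Place the test operator at $z=0$. All other local insertions stay at fixed distances from it as $L$ grows. Each correlator is therefore analytic in $1/L$, with leading power fixed by the operator product expansion. Correlators without $B$ are bounded. Those with $B$ are $O(L^{-3})$, since $B$ has weight one and an operator of ghost number four has weight at least two. Thus $\psi_N$ drops out and the sum over $L$ converges absolutely.

\medskip
\noindent{\em (i) If $Z=0$, then every $Z_L=0$.}

A vanishing state pairs to zero with all test operators, scalar or not. Use $:\!e^{t\partial X^1}\eta\!:$, with $\eta$ an arbitrary local operator in the cylinder frame. The self-contraction of $\partial X^1$ on the cylinder is a nonzero constant times $L^{-2}$. By Wick's theorem the pairing is
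\begin{equation}
\sum_LP_L(t)\,e^{Ct^2/L^2},\qquad C\neq0,
\label{eq:probe}
\end{equation}
where the $P_L$ are polynomials of bounded degree with summable coefficients, and $P_L(0)=\ip{\eta}{Z_L}$. If $Z=0$, all Taylor coefficients of this entire function vanish. But as $Ct^2\to+\infty$, the smallest $L$ with $P_L\neq0$ would dominate the rest exponentially. Hence every $P_L$ vanishes.

\medskip
\noindent{\em (ii) Products of $j$ Fock states obey only the linear relations of the $j$-fold tensor product.}

Given a relation, insert $\partial X(z)$, $b(z)$ or $c(z)$ beside the test operator. The correlator is meromorphic and vanishes near $z=0$, so it vanishes identically. Its Laurent coefficients at another puncture show that the relation survives the action of any oscillator on that factor. The oscillators act irreducibly on the Fock space, so a nontrivial relation would reduce to $\Omega^j=0$, which is false.

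\medskip
\noindent{\em (iii) The states $E_1=[T,\chi]$ and $E_2=[\Psi,\chi]$ are independent modulo $E_3=[T,\Psi^2]$ and $E_4=[\Psi,T^2]$.}

Both $E_3=-[T,Q\Psi]$ and $E_4$ begin at $L=4$, the former because $Q\psi_0'=0$. If $\sum_ie_iE_i=0$, the $L=3$ part gives $e_1[T,\chi]=e_2[\psi_0',\chi]$. For $\eta$ in the ghost sector, the $t^2$ term of $P_3$ is a nonzero multiple of $e_2\ip{\eta}{[T,\chi]}$. Since $[T,\chi]\neq0$ by (ii), we get $e_2=0$ and then $e_1=0$.

\medskip
\noindent{\em (iv) $Q\Psi\notin\F$. For every nonzero $u\in U$, the map $\xi\mapsto Q[u,Q\xi]=[Qu,Q\xi]$ has infinite rank modulo $\F$, both on $\F^{-1}$ and on $\F^{1}$.}

Elements of $\F$ have only an $L=2$ part. The $L=3$ part of $Q\Psi$ is $-Q\psi_1'$. By (\ref{eq:Qpsi}), for $\eta$ in the ghost sector its $t^4$ term is a nonzero multiple of $\ip{\eta}{T^2}$. This proves the first claim.

Now let $u=xT+y\Psi$, and suppose $[Qu,Y]\in\F$ for some $Y\in\F$ containing matter oscillators. By (i), $[G,Y]=0$, where $G=\chi$ if $x\neq0$ and $G=Q\psi_1'$ if $x=0$. In the two terms $GY$ and $YG$, the operator $Y$ lies on opposite sides of the test operator, at $z=\mp1$. The local insertions in $G$ are ghosts. The poles of an inserted $\partial X(z)$ at $z=-1$ therefore isolate $GY$ and remove a matter oscillator from $Y$. Repeating this gives $GY'=0$ for some nonzero $Y'$ in the ghost sector. For $G=\chi$ this contradicts (ii). For $G=Q\psi_1'$ the $t^4$ term gives $T^2Y'=0$, which also contradicts (ii).

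Finally, take $\xi=b_{-j}|0\rangle$ with odd $j\geq3$, or $\xi=b_{-j}c_0c_1|0\rangle$ with even $j\geq2$. Then $Q\xi$ contains the matter Virasoro generator $L^{\rm m}_{-j}$. So the map is injective modulo $\F$ on the span of either family.

\medskip
\noindent{\em (v) Let $u_i$ be a basis of $U$, let $W\subset\F^{\pm1}$ have finite codimension, and let $S$ be a finite-dimensional space of states. For some $\xi\in W$, the states $Q[u_i,Q\xi]$ are independent modulo $S+\F$.}

This is a form of Amitsur's lemma \cite{Amitsur}. Let $H(u,\xi)$ be the class of $Q[u,Q\xi]$ modulo $S+\F$, and choose $\xi_0\in W$ maximizing the rank of $H(\cdot,\xi_0)$. Suppose $H(u,\xi_0)=0$ for some $u\neq0$. By (iv) there is $\xi\in W$ with $H(u,\xi)\notin H(U,\xi_0)$. Adding a small multiple of $\xi$ to $\xi_0$ then increases the rank, a contradiction.

\subsection{The first two gauge parameters}

For $\Phi\in U$, the Leibniz rule and $Q\Psi=-\Psi^2$ give
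\begin{align}
Q_\Phi N_1&=-\Big(1+\frac{s_1x}{m}\Big)E_1-\frac{s_1y}{m}E_2-\frac{r_1x}{m}E_3+yE_4,\nonumber\\
Q_\Phi N_2&=-\frac{s_2x}{m}E_1-\Big(1+\frac{s_2y}{m}\Big)E_2+\Big(1-y-\frac{r_2x}{m}\Big)E_3-xE_4 .
\end{align}
By (iii) there are $\Lambda_1,\Lambda_2\in\F^0$ with $\ip{E_i}{\Lambda_j}=\delta_{ij}$ for $i=1,\ldots,4$. Since $M_{ij}=-\ip{Q_\Phi N_i}{\Lambda_j}$, this produces the block $M_0$.

These pairings are unchanged by $\Lambda_j\to\Lambda_j+Q\xi$ for $\xi$ in a subspace of finite codimension. Applying (v) to $\Lambda_1$ and then to $\Lambda_2$, we arrange that $Q\Psi$ and the four states $Q[u_i,\Lambda_j]$ are independent modulo $\F$. In each use of (v), here and below, $S$ is spanned by the states already on the list and by the new states before the shift.

\subsection{The remaining gauge conditions}

Let $\lambda_1,\lambda_2$ be the states annihilated by $b_0$ which differ from $\Lambda_1,\Lambda_2$ by exact terms. They are independent, because $M_0$ is the identity at $\Phi=0$. Extend them to a basis $\lambda_b$ of $\ker b_0\cap\F^0$, all but finitely many of whose elements have definite level. Let $n_a\in\ker b_0\cap\F^2$ be the dual basis, with $\ip{n_a}{Q\lambda_b}=\delta_{ab}$. The conditions $\ip{n_a}{\Phi}=0$ are those of Feynman-Siegel gauge.

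For $a\geq3$ we set
\begin{equation}
N_a=n_a+Q\rho_a,\qquad\Lambda_a=\lambda_a+Q\sigma_a,
\end{equation}
where $\rho_a\in\F^1$ and $\sigma_a\in\F^{-1}$ contain only levels above $a$. Any such choice gives $\ip{N_a}{Q\Lambda_b}=\delta_{ab}$ and $\ip{N_a}{T}=0$. We choose them by induction on $a$, keeping each of the lists
\begin{equation}
{\cal A}_a=\{Q\Psi,\ Q[u_i,\Lambda_b]:b\leq a\},\qquad
{\cal B}_a=\{Q[u_i,N_b]:3\leq b\leq a\}
\end{equation}
independent modulo $\F$. This holds for $a=2$. A list which is independent modulo $\F$ remains independent when all components up to a given level are discarded. Its pairings with a finite combination of states above that level can therefore be prescribed freely. Step $a$ has two parts.
\begin{enumerate}
\item Choose $\rho_a$ so that $\ip{N_a}{\Psi}=0$ and $\ip{N_a}{[u_i,\Lambda_b]}=0$ for $b<a$. These equations prescribe the pairings of $\rho_a$ with ${\cal A}_{a-1}$, so they can be solved. The remaining freedom in $\rho_a$ has finite codimension, and by (v) we can use it to make ${\cal B}_a$ independent.
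\item Choose $\sigma_a$ so that $\ip{N_b}{[u_i,\Lambda_a]}=0$ for $3\leq b\leq a$. These equations prescribe the pairings of $\sigma_a$ with ${\cal B}_a$. By (v) we can use the remaining freedom to make ${\cal A}_a$ independent.
\end{enumerate}
Every field in $U$ now satisfies all the gauge conditions, and $M_{ab}=\delta_{ab}$ on $U$ for $a\geq3$ and all $b$. This proves (\ref{eq:M}).

Every leading minor of $M$ of size at least two has the same value,
\begin{equation}
\det M=\det M_0=D .
\label{eq:det}
\end{equation}
Within $U$, the boundary of the region of validity is exactly the line $D=0$. No convergence question arises in inverting $M$ away from this line. A fluctuation in $\F^1$ violates only finitely many gauge conditions, and exactly one finite combination of the $\Lambda_b$ restores them.

\section{Applications to tachyon condensation}

\subsection{The coupling $\gamma$}

Consider four $c$ insertions at $z_1<\cdots<z_4$ on a cylinder of circumference $L$, with $B$ between $z_4$ and $z_1+L$. With $\theta=\pi/L$, the correlator is \cite{Schnabl,Okawa}
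\begin{equation}
\begin{gathered}
\frac1L\,(z_4C_{123}-z_3C_{124}+z_2C_{134}-z_1C_{234}),\\
C_{ijk}=\theta^{-3}\sin\theta(z_j-z_i)\,\sin\theta(z_k-z_j)\,\sin\theta(z_k-z_i),
\end{gathered}
\end{equation}
up to an ordering sign. Taking $z_i=0,1,2,3$ gives
\begin{equation}
g(L)\equiv\ip{T^2}{\psi_{L-3}}=\frac{L^2}{\pi}\sin^4\theta\,\sin2\theta ,
\end{equation}
with the sign fixed by $g(3)=2\kappa/\pi$. Thus
\begin{equation}
\gamma=\sum_{L=3}^\infty f(L),\qquad
f=-g'=\sin^4\theta\,\Big(4+6\cos2\theta-\frac{2\sin2\theta}{\theta}\Big).
\end{equation}
The first six terms are
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$L$&3&4&5&6&7&8\\
\hline
$f$&$-0.36787$&0.36338&0.33742&0.23075&0.15086&0.09954\\
\hline
\end{tabular}
\end{center}
To bound the rest, use $16\sin^4\theta\sin2\theta=5\sin2\theta-4\sin4\theta+\sin6\theta$. It gives $\partial_\theta^2f=72\theta^2-400\theta^4+\cdots$, an alternating series whose terms decrease for $\theta\leq\pi/8$. So $f$ is increasing and convex in $\theta$ there, and hence convex in $L$ for $L\geq8$. The trapezoid and midpoint rules give
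\begin{equation}
0.26039<g(9)+\tfrac12f(9)\leq\sum_{L\geq9}f(L)\leq g(17/2)<0.26385 ,
\end{equation}
and therefore
\begin{equation}
1.0744<\gamma<1.0780 .
\label{eq:gamma}
\end{equation}

We need three consequences of this bound. First, $r_1>0$, since $\kappa p>1.213$. Second,
\begin{equation}
A\equiv pr_2-p^2r_1-m=p^2\big(3\gamma-3-\kappa p+\epsilon/p^2\big)>p^2(3\gamma-3.2210)>0 .
\end{equation}
Third, the quadratic form
\begin{equation}
q(x,y)=r_1x^2+(r_2+s_1)xy+(m+s_2)y^2
\end{equation}
is positive definite. Its discriminant is a quadratic in $\gamma$ with leading coefficient $p^2+8\epsilon>0$, so it suffices to check the two ends of (\ref{eq:gamma}). The coefficients of $q$ there are $(0.13887,\,0.15404,\,0.04287)$ and $(0.13527,\,0.15603,\,0.04506)$. In both cases the discriminant is below $-3\times10^{-5}$.

\subsection{The exact effective potential}

By (\ref{eq:F}), the field $xT+y\Psi$ solves all of the equations (\ref{eq:eff}) provided that
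\begin{equation}
my=my^2+r_1x^2+r_2xy .
\label{eq:conic}
\end{equation}
Its tachyon component is $\phi=x+py$. Eliminating $x$ gives
\begin{equation}
Ay^2+hy-r_1\phi^2=0,\qquad h=m+(2pr_1-r_2)\phi .
\label{eq:y}
\end{equation}
Since $A$, $r_1$ and $m$ are positive, the discriminant $\Delta=h^2+4Ar_1\phi^2$ is positive for all real $\phi$. The branch through the origin is
\begin{equation}
y(\phi)=\frac{\sqrt\Delta-h}{2A},
\end{equation}
which for $\phi\neq0$ is the unique positive root. The point $(x,y)=(0,1)$ satisfies (\ref{eq:conic}), so this branch passes through $\Psi$ at $\phi=p$.

On $U$ the energy is $-\frac12\phi^2+\frac13\kappa\phi^3-r_1\phi^2y+\frac12hy^2+\frac13Ay^3$. Substituting $y(\phi)$, we obtain
\begin{equation}
\boxed{\;V_{\rm eff}(\phi)=-\frac{\phi^2}{2}+\frac{\kappa\phi^3}{3}
+\frac{h^3+6Ar_1\phi^2h-\Delta^{3/2}}{12A^2}\;}
\label{eq:V}
\end{equation}
This function is analytic on the real line. Its only singularities at finite $\phi$ are the two complex zeros of $\Delta$.

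The Taylor series of (\ref{eq:V}) is the tree-level perturbation series in this gauge, because the power series solution of (\ref{eq:eff}) is unique. Indeed, at the lowest order where two solutions differ, their difference $X$ obeys $Q(X+jT)=\sum_a\nu_aN_a$ for some $j$ and $\nu_a$. Pairing with $Q\Lambda_b$ gives $\nu_a=0$. Then $X+jT$ is exact and satisfies the gauge conditions, so it vanishes by (\ref{eq:M}). As $X$ has no tachyon component, $X=0$.

We next check that the trajectory stays within the region of validity. Equations (\ref{eq:D}) and (\ref{eq:conic}) give
\begin{equation}
m\,y\,D=q(x,y).
\end{equation}
Since $y>0$ for $\phi\neq0$ and $q$ is positive definite, $D$ is positive there and tends to infinity as $|\phi|\to\infty$. At the origin $D=1$. Thus $\det M$ has a positive lower bound along the entire trajectory.

Comparing (\ref{eq:F}) with (\ref{eq:eff}) gives the slope,
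\begin{equation}
\frac{dV_{\rm eff}}{d\phi}=-x\,\det M .
\label{eq:slope}
\end{equation}
For $\phi<0$ we have $x=\phi-py<0$. For $\phi>0$, evaluate the left side of (\ref{eq:y}) at $y=\phi/p$. The result is $m(\phi/p)(1-\phi/p)$, so $x>0$ for $0<\phi<p$ and $x<0$ for $\phi>p$. The only critical points are therefore a maximum at $\phi=0$ and a minimum at $\phi=p$, where
\begin{equation}
V_{\rm eff}(p)=V(\Psi)=-\frac{1}{2\pi^2}.
\end{equation}
Finally, (\ref{eq:conic}) shows that $y$ is bounded when $x$ is, so $|x|\to\infty$ as $|\phi|\to\infty$. By (\ref{eq:slope}), $V_{\rm eff}\to\pm\infty$ as $\phi\to\pm\infty$. This completes the derivation of (a), (b) and (c).

We can now compare with the potential of background independent string field theory \cite{GS,KMM},
\begin{equation}
\widetilde V(\tau)=\frac{(1+\tau)e^{-\tau}-1}{2\pi^2}.
\end{equation}
The functions ${\rm sgn}(\phi)\sqrt{-V_{\rm eff}}$ on $\phi<p$ and ${\rm sgn}(\tau)\sqrt{-\widetilde V}$ on the real line are both analytic with positive derivative. Both have range $(-\infty,1/(\sqrt2\pi))$. Equating them defines an analytic, invertible field redefinition under which the two potentials agree everywhere to the left of the stable vacuum.

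\subsection{Branch points and breakdown of the gauge}

The example (\ref{eq:example}) shows that a gauge can fail at a point where the potential is smooth. We now show that a branch point can occur where the gauge is valid. Fix a level $\ell$, and finitely many points with $J\neq0$ on the level $(\ell,3\ell)$ Feynman-Siegel trajectory. These may be branch points. We claim that the truncated trajectory solves the untruncated equations (\ref{eq:eff}) in some linear gauge which is valid at these points and at the origin.

Let $U$ now be the space of Feynman-Siegel fields of level at most $\ell$. The kinetic term is nondegenerate on $U$. For each $s=\sum s_{ij}u_iu_j$ with $s_{ij}$ symmetric, there is thus a unique $w\in U$ such that $N(s)=s-Qw$ is orthogonal to $U$. Take a basis of the states $N(s)$ as the first gauge conditions. For $\Phi\in U$ and $s=\Phi^2$,
\begin{equation}
Q\Phi+\Phi^2=N(\Phi^2)+Q(\Phi+w).
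\end{equation}
The truncated equations say that $\Phi+w=-JT$, so they imply (\ref{eq:eff}).

For general $s$ we have $Q_\Phi N(s)=Qs-[\Phi,Qw]+[\Phi,s]$. Suppose this vanishes at one of the chosen points. By (i) and (ii), the last term vanishes separately, which forces $s$ to be a multiple of $\Phi^2$. The other terms are then the same multiple of $J[\Phi,\chi]\neq0$, so $s=0$. At the origin, $Qs=0$ also implies $s=0$ by (ii). A generic choice of the first gauge parameters therefore makes the leading block of $M$ invertible at all these points. The rank statement in (iv) holds for this $U$ by (i) and (ii). The induction of Section 3.3 then completes the gauge, with $\Psi$ omitted and with $\rho_a$ also taken above level $\ell$.

The closeness of the branch points to the gauge boundary observed in \cite{ET} is thus a property of Feynman-Siegel gauge, and does not follow from gauge invariance alone.

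\section{Summary}

We have found the tachyon effective potential of the untruncated cubic theory in a linear gauge which is valid along the whole trajectory. The tachyon is the same component field that is used in level truncation. The potential (\ref{eq:V}) has no real branch points, has the depth predicted by Sen, and is unbounded below. This turns the numerical conclusion of \cite{ET}, that the branch points are gauge artifacts, into an exact statement, and it gives the potential beyond them.

The potential depends only on the two explicit conditions (\ref{eq:N}). The remaining conditions were obtained by an existence argument; they mix levels and have no evident world-sheet interpretation. Their validity was shown for infinitesimal gauge transformations about fields in $U$, within the zero-momentum scalar sector. We have not located the boundary of Feynman-Siegel gauge itself in the untruncated theory, and this remains an open problem.

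\end{document}
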